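\documentclass[prl,aps,twocolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Certifying Dialog in e-Mail Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Synchronized e-mail is often read as the sign of a group dialog, but
independent personal habits also synchronize traffic. We use Finner's
inequality to define a cohesion that is never positive without a common
cause, and we prove a converse for every network of independent hidden
sources. Traffic with no positive cohesion, and with the independences
that the network requires, can be reproduced exactly by that network once
it is thinned by a constant factor. On a sparse background of rate
$\epsilon$, a dialog of $k$ users can be certified precisely above a rate
asymptotic to $\epsilon^{3/2}$ for $k=3$, zero for $k=4$, and
$\epsilon^k$ for $k\ge5$. Overlapping cohesive groups are recovered
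exactly from a number of days of optimal order.
\end{abstract}
\keywords{e-mail network; synchronization; common cause}
\maketitle

The log of a communication network records who writes to whom, and also
when. Eckmann, Moses and Sergi \cite{EMS} found that timing exposes groups
which the static graph misses. They measured the synchronization of the
three edges of a triangle by a mutual information $I_t$, and joined
adjacent triangles of large $I_t$ into clusters, some of which proved to
be committees. Their method assumes {\em temporal transitivity}: users
with synchronized exchanges take part in one dialog. Later work has tested
temporal motifs and triads against particular null models
\cite{Kovanen,Kobayashi}, fitted point processes with group terms
\cite{Xu}, and reconstructed groups from static graphs \cite{Young,Zang}.
Such conclusions depend on the class of models chosen \cite{VM}.

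Without such a class, the question is one of causal inference with hidden
variables. Necessary conditions for the absence of a common cause come
from entropies \cite{SA}, covariances \cite{Kela} and Finner's inequality
\cite{Finner,Renou}. The inflation hierarchy is also sufficient, in the
limit of infinite order \cite{NW}. Explicit converses are scarce, and even
for three binary variables the boundary has been explored by numerical
search \cite{dS}. The closest result is that of Renou {\it et al.}
\cite{Renou}. They showed that Finner's inequality is attained for any
prescribed single-variable marginals, and noted that it does not
characterize the possible joint laws.

In this Letter we prove that, applied to all sets of channels and
supplemented by the required independences, it characterizes the whole
joint law up to a constant loss of activity, in every network (Theorem~1).
For a dialog on a sparse background the loss disappears, and we find the
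sharp limit of temporal transitivity for every group size (Theorem~2). We
then extract the groups from a finite record (Theorem~3). The results are
mathematical, and no log is analyzed here.

\paragraph{The data}
We use only the sender, recipient and time of each message. Each pair $e$
of the $n$ users is a {\em channel}. We set $X_e=1$, and call the channel
{\em active}, if the pair exchanges mail on a given day, and $X_e=0$
otherwise.

We assume that the traffic is driven by independent hidden random
variables, called {\em sources}. Every user has a source, which stands for
workload, absences and habits, and which acts on all channels of that
user. Every group in an unknown family has a source, which acts on the
channels inside the group. Groups may overlap, and a pair counts as a
group. Each $X_e$ is a function of the sources acting on it. These
functions and the laws of the sources are arbitrary.

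Personal sources alone can make $I_t$ large. Recall that $I_t$ is the sum
of the entropies of the three edges minus their joint entropy, where
Ref.~\cite{EMS} keeps both directions of an edge. Let three users toss
independent fair coins each day, and let each write to the other two on
heads. Then $I_t=3\log4-\log8=\log8$. This is three quarters of the
largest possible value and far above the cutoff $0.5$ of Ref.~\cite{EMS},
although nobody reacts to anybody.

We therefore compare the traffic inside a set $S$ of $k\ge3$ users with a
{\em reference network} ${\cal N}_S$. It has $2k$ sources: a personal one
for each $u\in S$, and one for each subgroup $S\setminus\{u\}$. If $S$
lies in no group, ${\cal N}_S$ can produce its traffic. Indeed, every
group then misses some $u\in S$, and its source can be made part of the
source of $S\setminus\{u\}$. {\bf To certify a dialog in $S$ is to show
that ${\cal N}_S$ cannot produce the traffic of $S$.}

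\paragraph{The model}
Consider any network with a set $E$ of $m$ binary channels, each acted on
by at least one and at most $\Delta$ independent sources. A law of
$(X_e)$ is {\em explainable} if the network produces it for some choice of
source laws and functions.

A {\em pattern} is a nonempty set $F\subseteq E$. We write $N(F)$ for the
set of sources acting on some channel of $F$, and
\[
a(F)=\Pr(X_e=1\text{ for all }e\in F).
\]
These numbers determine the law, by inclusion and exclusion. Two channels
are adjacent if they share a source, and this defines {\em connected}
patterns. A law {\em factorizes} if each $a(F)$ is the product of the
values of $a$ on the connected components of $F$. In ${\cal N}_S$ with
$k\ne4$ any two channels are adjacent, so every law factorizes.

Weights $w_G\ge0$ on the patterns $G\subsetneq F$ are {\em admissible} if
$\sum_{G:\,s\in N(G)}w_G\le1$ for every source $s$. The patterns
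containing a given channel have total weight at most $1$, so
$\sum_Gw_G\le m$. We define the {\em cohesion} of $F$ by
\begin{equation}
J(F)=\log\frac{a(F)}{B(F)},\qquad
B(F)=\min_{w}\prod_{G\subsetneq F}a(G)^{w_G},
\label{J}
\end{equation}
where the minimum is over admissible weights. Logarithms are natural,
$B=1$ for a single channel, and $J=-\infty$ if $a(F)=0$. Computing $J$ is
a linear program.

To {\em thin} a law by $\theta$ is to keep each active channel
independently with probability $\theta$, as if the other exchanges had
gone by telephone. This replaces $a(F)$ by $\theta^{|F|}a(F)$.

\medskip\noindent{\bf Theorem 1.} {\it
(a) An explainable law factorizes and has $J(F)\le0$ for all $F$.

(b) Let a law factorize, and let $K\ge1$ and $\eta\ge0$. Suppose that
$J(F)\le\log K$ for every connected $F$ with $a(F)>\eta$. Then its
thinning by $\theta=(2^mK)^{-\Delta}$ is within total variation distance
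$\eta$ of an explainable law.

In particular, a factorizing law with no positive cohesion becomes exactly
explainable when thinned by $2^{-m\Delta}$.}\medskip

Part (a) is known. Different components of a pattern depend on disjoint
sets of sources, which gives factorization. Finner's inequality
\cite{Finner} states that $\Pr(\bigcap_iA_i)\le\prod_i\Pr(A_i)^{w_i}$ if
each event $A_i$ depends on a set $U_i$ of independent variables,
$w_i\ge0$, and $\sum_{i:\,s\in U_i}w_i\le1$ for every variable $s$. Taking
the events that all of $G$ is active gives $a(F)\le B(F)$.

For part (b) we must build sources that fit all the $a(F)$ at once. The
following construction does this, and will also be used for Theorem~2.

\medskip\noindent{\bf Lemma.} {\it
Let $b(F)\ge0$ be given for each connected pattern. Suppose that whenever
$b(F)>0$ there are numbers $q_{s,F}\in[0,2^{-m}]$, $s\in N(F)$, with
\begin{equation}
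\prod_{s\in N(F)}q_{s,F}\ge b(F),\qquad
\prod_{s\in N(G)}q_{s,F}\le2^{-m}b(G)
\label{q}
\end{equation}
for all connected $G\subsetneq F$. Then for each $\sigma\in[0,2^{-m}]$
there is an explainable law with $a(G)=b(G)+\sigma^{|N(G)|}$ for all
connected $G$.}\medskip

{\it Proof.} Put $q_{s,F}=0$ where it is not yet defined. Each source $s$
shows one label: a connected pattern $F$ with probability $q_{s,F}$, a
spare label $*$ with probability $\sigma$, and a blank otherwise. This is
possible because there are at most $2^m$ nonblank labels. A channel $e$ is
active if all its sources show $*$, or if they all show the same $F$ and
$e\in F$.

Adjacent active channels must use the same label. Hence a connected $G$ is
entirely active exactly when all sources in $N(G)$ show one label, either
$*$ or some $F\supseteq G$. These cases exclude each other, so
\begin{equation}
a(G)=\sigma^{|N(G)|}+\sum_{F\supseteq G}\ \prod_{s\in N(G)}q_{s,F}.
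\label{labels}
\end{equation}

We now lower the $q$'s, treating the connected patterns in order of
decreasing size. When $G$ is reached, the terms with $F\supsetneq G$ are
already fixed. By the second inequality in (\ref{q}), which lowering
preserves, their sum $r$ is at most $b(G)$. By the first, we can lower the
numbers $q_{s,G}$ until their product is $b(G)-r$. This changes
Eq.~(\ref{labels}) only for $G$ and its subsets. At the end the sum in
Eq.~(\ref{labels}) equals $b(G)$ for every $G$. $\square$

To meet (\ref{q}), let each channel of a connected pattern $F$ share one
unit equally among its sources. Source $s\in N(F)$ receives
\[
y_s=\sum_{e\in F:\ s\in N(\{e\})}\frac1{|N(\{e\})|}\ \ge\ \frac1\Delta .
\]
For every pattern $G\subsetneq F$ we have
\begin{equation}
\sum_{s\in N(F)}y_s=|F|,\qquad
\sum_{s\in N(G)}y_s\ge|G|+\frac1\Delta .
\label{y}
\end{equation}
The inequality holds because $N(G)$ receives all the units of $G$, and
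also a share from a channel of $F\setminus G$ adjacent to $G$.

{\it Proof of Theorem 1(b).} For connected $F$ put
$b(F)=\theta^{|F|}a(F)$ if $a(F)>\eta$, and $b(F)=0$ otherwise. Fix $F$
with $a(F)>\eta$. Its subpatterns also have $a(G)>\eta$.

The number $-\log B(F)$ is the maximum of $\sum_Gw_G\log(1/a(G))$ over
admissible weights. The dual linear program minimizes
$\sum_{s\in N(F)}x_s$ subject to $x_s\ge0$ and
$\sum_{s\in N(G)}x_s\ge\log(1/a(G))$. Its solution gives numbers
$p_s=\exp(-x_s)\le1$ with
\[
\prod_{s\in N(F)}p_s=B(F),\qquad
\prod_{s\in N(G)}p_s\le a(G)\quad(G\subsetneq F).
\]
Set $q_{s,F}=K^{1/|N(F)|}\,p_s\,\theta^{y_s}$. Then
$q_{s,F}\le K\theta^{1/\Delta}=2^{-m}$, and (\ref{y}) gives
\begin{align*}
\prod_{s\in N(F)}q_{s,F}&=KB(F)\,\theta^{|F|}\ge b(F),\\
\prod_{s\in N(G)}q_{s,F}&\le Ka(G)\,\theta^{|G|+1/\Delta}=2^{-m}b(G).
\end{align*}
The Lemma, with $\sigma=0$, yields an explainable law whose values on
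connected patterns are $b$.

This law and the thinned law both factorize. They therefore agree on a
pattern $F$ unless some component has $a\le\eta$. In that case the first
gives $0$ and the second at most $\theta^{|F|}\eta$. In the
inclusion--exclusion formulas for the outcomes, the value on $F$ occurs
$2^{|F|}$ times. The total variation distance is thus at most
\[
\frac\eta2\sum_{F\ne\emptyset}(2\theta)^{|F|}
=\frac\eta2\big[(1+2\theta)^m-1\big]\le\eta ,
\]
since $2m\theta\le1$. $\square$

The duality step is the one used for single-variable marginals in
Ref.~\cite{Renou}, where several strategies are also placed on disjoint
ranges of the sources. Disjoint unions play a similar role for graph
densities \cite{BRST}. The new step is the strict gain $1/\Delta$ in
(\ref{y}). It makes the system (\ref{labels}) solvable with nonnegative
terms, so that the entire law is matched.

Some thinning is unavoidable, and in general it must be exponential in
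$m$. Give each pair of $m\ge3$ channels its own source, and let exactly
one channel, chosen uniformly, be active. No cohesion is positive. Suppose
that the thinned law is explainable. Let $u_{ef}$ be the probability that
the source shared by $e$ and $f$ takes a value given which $X_e=1$ has
positive probability. Given that value, $X_e$ and $X_f$ are independent.
They are never both $1$, so $u_{ef}+u_{fe}\le1$ and $u_{ef}u_{fe}\le1/4$.
Also $\theta/m\le\prod_{f\ne e}u_{ef}$. Multiplying over $e$ gives
$\theta\le m\,2^{1-m}$.

\paragraph{The limit of transitivity}
We next ask how weak a dialog can be and still be certified. Take $k$
users, with all $m=\binom k2$ channels. On each day, independently, the
group confers with probability $\delta$, and then all channels are active.
Otherwise each channel is active independently with probability
$\epsilon$. Thus
\begin{equation}
a(F)=\delta+(1-\delta)\,\epsilon^{|F|}.
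\label{planted}
\end{equation}
The static graph of a long record is complete and evenly loaded, whether
or not the group confers.

\medskip\noindent{\bf Theorem 2.} {\it
Let $\alpha=3/2$ if $k=3$ and $\alpha=k$ if $k\ge5$. Fix $0<\gamma<1$. For
all sufficiently small $\epsilon>0$ the law (\ref{planted}) satisfies:

(a) If $\delta\le(1-\gamma)\epsilon^\alpha$, it is exactly explainable in
${\cal N}_S$, with no thinning.

(b) If $(1+\gamma)\epsilon^\alpha\le\delta\le1/2$, then $J(E)$ is at least
a positive constant depending only on $k$ and $\gamma$.

For $k=4$, some pattern has positive cohesion for all
$\delta,\epsilon\in(0,1)$.}\medskip

In case (a) the sources can be drawn afresh each day. The whole record
then has the same law with and without the group, so no statistic and no
length of observation can certify the dialog.

{\it Proof of (a).} We use only $k$ of the sources: the personal ones if
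$k=3$, and those of the subgroups if $k\ge5$. Then $\Delta=2$ or
$\Delta=k-2$, respectively. Any two channels still share a source, so
every pattern is connected.

The patterns with $|N(G)|<k$ are the following. For $k=3$ they are the
single channels, with $|N(G)|=2$. For $k\ge5$ they are the single
channels, with $|N(G)|=k-2$, and the sets of two or more channels through
one user, with $|N(G)|=k-1\ge|G|$. In each case $|N(G)|/k\ge1/2$ and
$\alpha|N(G)|/k\ge|G|$. With $\sigma=\delta^{1/k}$ it follows that, for
these patterns,
\[
\sigma^{|N(G)|}\le(1-\gamma)^{1/2}\epsilon^{|G|}
\le(1-\gamma/2)\,\epsilon^{|G|}.
\]
For all other patterns $\sigma^{|N(G)|}=\delta$. Define
$b(G)=a(G)-\sigma^{|N(G)|}$. Using $a(G)\ge\epsilon^{|G|}$,
$\sigma^{|N(G)|}\ge\delta$ and $1-\delta\ge\gamma$, we obtain for every
$G$
\[
\tfrac12\gamma\,\epsilon^{|G|}\le b(G)\le\epsilon^{|G|}.
\]
Suppose that $\epsilon^{1/\Delta}\le2^{-m-1}\gamma$, and take
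$q_{s,F}=\epsilon^{y_s}\le2^{-m}$. By (\ref{y}), the product over $N(F)$
is $\epsilon^{|F|}\ge b(F)$. The product over $N(G)$ is at most
$\epsilon^{|G|+1/\Delta}\le2^{-m}b(G)$. Finally
$\sigma\le\epsilon^{1/2}\le2^{-m}$. The Lemma now produces exactly the law
(\ref{planted}). $\square$

{\it Proof of (b).} For $k=3$, weight $1/2$ on each channel is admissible.
Since $a(E)\ge\delta$,
\[
\exp[-2J(E)]\le\delta^{-2}(\delta+\epsilon)^3 .
\]

For $k\ge5$, let $T_u$ be the set of the $k-1$ channels through $u$, and
$C_u$ the set of the remaining channels. The only source missing from
$N(T_u)$ is that of $S\setminus\{u\}$. The only one missing from $N(C_u)$
is the personal source of $u$. Weight $1/(2k-1)$ on each of these $2k$
patterns is therefore admissible, and
\begin{equation}
B(E)^{2k-1}\le\prod_{u\in S}a(T_u)\,a(C_u).
\label{stars}
\end{equation}
Here $a(T_u)\le\delta+\epsilon^{k-1}$. Since
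$|C_u|=\binom{k-1}2\ge k+1$ and $\delta\ge\epsilon^k$, we also have
$a(C_u)\le(1+\epsilon)\delta$. Hence
\[
\exp[-(2k-1)J(E)]\le(1+\epsilon)^k\,\delta^{1-k}(\delta+\epsilon^{k-1})^k .
\]

Both bounds contain the function $\delta^{1-k}(\delta+c)^k$, with
$c=\epsilon^{\alpha(k-1)/k}$. Its binomial expansion shows that it is
convex in $\delta$, so its maximum on $[(1+\gamma)\epsilon^\alpha,1/2]$ is
at an endpoint. As $\epsilon\to0$ the endpoint values tend to
$(1+\gamma)^{1-k}$ and $1/2$. Both are less than $1$, which proves (b).

For $k=4$, two channels $e,f$ with no user in common share no source, so
weight $1$ on each is admissible. Strict convexity of the square gives
$a(\{e,f\})=\delta+(1-\delta)\epsilon^2>[\delta+(1-\delta)\epsilon]^2$.
Thus $J(\{e,f\})>0$. $\square$

\paragraph{Extracting the groups}
We return to $n$ users with arbitrary sources, observed on $d$ independent
and identically distributed days. Fix a largest group size $k\le n$ and an
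error probability $\rho$. Put $m=\binom k2$ and
$L=\log(2^{m+1}n^k/\rho)$. Let $\hat a(F)$ be the fraction of days on
which all of $F$ is active, and set
\[
a^\pm(F)=\Big[\max\big(0,\sqrt{\hat a(F)}\pm\sqrt{L/d}\,\big)\Big]^2 .
\]
For a set $S$ with $3\le|S|\le k$, let $B^+$ be the bound in
Eq.~(\ref{J}), computed in ${\cal N}_S$ with $a^+$ in place of $a$. We
{\em accept} $S$ if some pattern $F$ inside $S$ has $a^-(F)>B^+(F)$. For
fixed $k$ this takes time polynomial in $n$ and $d$.

\medskip\noindent{\bf Theorem 3.} {\it
Let $0<j\le1$ and $\eta>0$. With probability at least $1-\rho$, every
accepted set lies in a group. On the same event, if
\begin{equation}
d>\frac{16(m+2)^2L}{j^2\eta},
\label{days}
\end{equation}
then every $S$ with $3\le|S|\le k$ that has a pattern with $a(F)\ge\eta$
and $J(F)\ge j$ in ${\cal N}_S$ is accepted. If all maximal groups of
three or more users are such sets, they are exactly the maximal accepted
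sets.}\medskip

{\it Proof.} The relative entropy between Bernoulli laws of means $x$ and
$a$ is at least $(\sqrt x-\sqrt a)^2$. Chernoff's bound therefore gives
$|\sqrt{\hat a(F)}-\sqrt{a(F)}|\le\sqrt{L/d}$, except with probability
$2\exp(-L)$. There are at most $2^mn^k$ patterns to consider, so this
holds for all of them with probability at least $1-\rho$.

On that event $a^-\le a\le a^+$, and acceptance implies $a(F)>B(F)$. By
Theorem~1(a), the traffic of $S$ is then not explainable in ${\cal N}_S$,
so $S$ lies in a group.

Now let $a(F)\ge\eta$ and $J(F)\ge j$. Put $t=2\sqrt{L/(d\eta)}$, which is
less than $j/(2m+4)$ by (\ref{days}). Every $G\subseteq F$ has
$a(G)\ge\eta$, so $a^-(F)\ge(1-t)^2a(F)$ and $a^+(G)\le(1+t)^2a(G)$.
Admissible weights sum to at most $m$, whence $B^+(F)\le(1+t)^{2m}B(F)$. As
$t<1/2$,
\[
\log\frac{a^-(F)}{B^+(F)}\ge j-4t-2mt>0 ,
\]
and $S$ is accepted. The last claim follows from the first two. $\square$

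The cohesion hypothesis is mild in sparse traffic. Suppose that $F$
touches every member of $S$, and that its channels do not all pass through
one user. No source of ${\cal N}_S$ then acts on all of $F$, so weight
$1/(|F|-1)$ on each channel is admissible. If each channel is active with
probability at most $p$, this gives
$J(F)\ge\log[a(F)/p^{|F|/(|F|-1)}]$. For small $p$, a pattern that makes
up a fixed fraction of the traffic is thus cohesive, whatever the personal
habits and the other groups.

The order $(\log n)/\eta$ in (\ref{days}) cannot be improved. Take
$\lfloor n/3\rfloor$ disjoint triangles with law (\ref{planted}). Give
each, independently and with equal probability, either the rate $0$ or a
rate $\delta\in[2\epsilon^{3/2},1/2]$. For small $\epsilon$, Theorem~3
applies with $\eta=\delta$ and a constant $j$. The law of a triangle's
record with dialog is pointwise at least $(1-\delta)^d$ times its law
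without. The best decision for that triangle therefore errs with
probability at least $(1-\delta)^d/2$. By independence, any method
classifies all triangles correctly with probability at most
$[1-(1-\delta)^d/2]^{\lfloor n/3\rfloor}$. For this to reach $1/2$ we need
$d\ge(\log n-O(1))/(2\delta)$.

\paragraph{Discussion of the results}
Theorem~2 allows a direct comparison with earlier criteria. Without a
common source, $I_t$ is at most half the sum of the three edge entropies
\cite{SA}. For the triangle (\ref{planted}) with $\delta=c\epsilon$ and
$\epsilon\to0$, that sum is $3(1+c)\epsilon\log(1/\epsilon)$ to leading
order, and the joint entropy is $(3+c)\epsilon\log(1/\epsilon)$. So $I_t$
passes this cutoff only beyond $c=3$, where the dialog makes up three
quarters of the traffic. Cohesion certifies it when it makes up a fraction
of about $\sqrt\epsilon$. For triangles the inequality used is the
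familiar one \cite{Renou}, and what is new is that no test can do better.

For $k\ge5$ the gain over the form of Finner's inequality used in
Ref.~\cite{Renou} is large as well. That form puts weights on single
channels. Each channel sees $k-2$ of the $k$ subgroup sources, so these
weights total at most $k/(k-2)$, and $\delta$ must be at least of order
$\epsilon^{k/(k-2)}$. Inequality (\ref{stars}) lowers this to
$\epsilon^k$, which is optimal including the constant. In sparse traffic
the triangle thus has the highest threshold of all group sizes.

The test is also optimal for each individual law, up to thinning and the
factor $L$. Let the traffic of $S$ factorize, and let $\eta$ be the
largest $a(F)$ among patterns with $J(F)>\log2$. Theorem~3 accepts $S$
after $O(L/\eta)$ days. By Theorem~1(b) with $K=2$, a thinned record of
$d$ days is within distance $d\eta$ of an explainable one. On such a
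record no test has a detection probability more than $d\eta$ above its
false-alarm level. Moreover, Theorem~3 keeps apart two groups that share a
pair of members, whereas joining adjacent cohesive triangles merges them.

Theorem~1 holds for arbitrary networks. The two directions of a pair, or
one pair on successive days, may be treated as separate channels, with
whole histories as sources. It therefore covers delayed replies, and the
full table of 64 frequencies from which $I_t$ is computed. For a
stationary record with finite memory, Theorem~3 can be applied to days
spaced far enough apart to be independent.

There are limitations. Positive cohesion certifies a common cause, but
does not say that the cause is a committee. A shared calendar is also a
common cause, so working days and holidays should be analyzed separately.
If a hidden calendar raises each $a(G)$ on any type of day by at most a
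factor $C$, then applying Finner's inequality to each type shows that the
calendar can account for a cohesion of at most $m\log C$. Finally, the
constants in Theorems~1 and 3 are not optimized, and a dialog near the
threshold of Theorem~2 needs a very long record.

\paragraph{Summary}
We have replaced the assumption of temporal transitivity by a criterion
that holds for arbitrary personal habits and subgroup dialogs. Together
with the required independences, it is complete up to a constant thinning
in every network of independent sources. It attains the sharp thresholds
$\epsilon^{3/2}$, $0$ and $\epsilon^k$ for dialogs of three, four and
$k\ge5$ users. It also recovers overlapping cohesive groups exactly, from
a record whose length has optimal order.

\end{document}
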